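\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{Two-step rational extensions of the harmonic oscillator: a short
proof of completeness and of the ladder algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The results of Marquette and Quesne on the type III Hermite $X_{m_1,m_2}$
exceptional orthogonal polynomials and their ladder operators are derived
from two operator identities. The first expresses the second-order
supercharge through the two partner Hamiltonians, and gives the polynomials,
their differential equation and the two added bound states. The second
reduces the polynomial Heisenberg algebra of order $m_2-m_1+1$ to a
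calculation for the ordinary oscillator. Completeness follows from variation
of parameters and Parseval's formula. Only classical properties of the
Hermite polynomials are assumed.
\end{abstract}

\section{Introduction}

Exceptional orthogonal polynomials (EOP) are complete orthogonal systems of
polynomial eigenfunctions of a second-order operator, in which finitely many
degrees are missing \cite{gkm}. They describe the bound states of rational
extensions of solvable potentials \cite{q08}. For the harmonic oscillator,
the earliest examples come from one step of supersymmetric quantum mechanics
(SUSYQM) \cite{dek,fs}.

Marquette and Quesne \cite{mq} treated two steps. They obtained a family
$X_{m_1,m_2}$, with $m_1$ even, $m_2$ odd and $\ell=m_2-m_1>0$, and ladder
operators of order $\ell+2$ for which the two added levels form a doublet.
Their derivation starts from the one-step family, takes one norm from
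\cite{fs} and relies on the spectral rules of SUSYQM for completeness. The
ladder operators pass through a chain of auxiliary Hamiltonians, some of them
singular, and their action is checked by following the wavefunctions along
that chain.

The family was later included in the general theory of exceptional Hermite
polynomials \cite{ggm14,duran}, where completeness proved to be the delicate
point. Dur\'an found a gap in the first general proof. He closed it by
duality with exceptional Charlier polynomials, and G\'omez-Ullate, Grandati
and Milson did so with the theory of trivial monodromy (see \cite{corr}). The
latter authors also gave a proof \cite{spec} modelled on Deift's commutation
method \cite{deift}. It identifies the adjoints of the first-order factors as
unbounded operators, and uses a limit-point criterion, the discreteness of
the spectrum and Sturm's oscillation theorem. Orthogonality and norms have
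recently been recovered from KP wave functions \cite{kmg}.

General constructions of ladder operators are also known. They rest on
comparing different Darboux--Crum schemes \cite{cp}, on Maya diagrams and
pseudo-Wronskian identities \cite{ggmm}, or on stabilizer algebras in the
adelic Grassmannian \cite{km}.

The aim here is to prove the main result of \cite{mq}, stated as (a)--(d)
below, without these tools. We use no one-step EOP, no intermediate
Hamiltonian and no Sturm--Liouville theory. The work is done by the
identities (\ref{key1}) and (\ref{key2}) and by the computation
(\ref{parseval}).

Several ingredients are borrowed. The Wronskian supercharge is Crum's
\cite{crum}, and relations (\ref{susy}) are the usual ones of second-order
SUSYQM \cite{aicd}. Proving such relations by comparing kernels is standard.
Compactly supported solutions of an inhomogeneous equation are used, at first
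order, in \cite{spec}; what we add is that Parseval's formula then finishes
the proof. Moving an operator through a Darboux transformation whose kernel
it preserves is the idea behind the lowering operators of \cite{km}. Norms
are obtained from explicit antiderivatives in \cite{kmg} as well.

Section 2 fixes the notation. The polynomials are treated in section 3 and
the ladder operators in section 4, and section 5 concludes. Two appendices
hold the remaining calculations.

\section{Harmonic oscillator and seed functions}

Let $D=d/dx$, $a=D+x$ and $a^\dagger=-D+x$, so that $[a,a^\dagger]=2$. A
dagger denotes the formal adjoint and $\cW$ a Wronskian. From the Hermite
polynomials $H_\nu$ and the pseudo-Hermite polynomials
$\cH_m(x)=(-{\rm i})^mH_m({\rm i}x)$ we form
$h_\nu=H_\nu e^{-x^2/2}$ and $\phi_m=\cH_me^{x^2/2}$. We shall use the
following classical facts \cite[chapter V]{szego}. The polynomial $\cH_m$ is
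a combination of $x^m,x^{m-2},\ldots$ with positive coefficients, and
$\cH_m'=2m\cH_{m-1}$. Moreover,
\begin{equation}\label{osc}
 ah_\nu=2\nu h_{\nu-1},\quad a^\dagger h_\nu=h_{\nu+1},\quad
 a\phi_m=\phi_{m+1},\quad a^\dagger\phi_m=-2m\phi_{m-1},
\end{equation}
and the functions $e_\nu=(\sqrt\pi\,2^\nu\nu!)^{-1/2}h_\nu$, $\nu\ge0$, are
an orthonormal basis of $L^2(\R)$.

Fix an even $m_1\ge0$ and an odd $m_2>m_1$, and put $\ell=m_2-m_1$ and
$\mu=m_1+m_2-1$. The starting Hamiltonian is
\[
 H^{(1)}=a^\dagger a+m_1+m_2+2=-D^2+V,\qquad V=x^2+m_1+m_2+1,
\]
and the seed functions are $u=\phi_{m_1}$ and $v=\phi_{m_2}$. With
$E_\nu=2\nu+m_1+m_2+2$, equation (\ref{osc}) gives
\begin{equation}\label{seeds}
 H^{(1)}e_\nu=E_\nu e_\nu,\qquad H^{(1)}u=\ell u,\qquad H^{(1)}v=-\ell v.
\end{equation}
The Wronskian of the seeds is
\[
 w=uv'-u'v=g\,e^{x^2},\qquad g=\cW(\cH_{m_1},\cH_{m_2}),\qquad \deg g=\mu,
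\]
and (\ref{seeds}) implies
\begin{equation}\label{wprime}
 w'=2\ell uv.
\end{equation}
Since $u>0$ and $v$ has the sign of $x$, we have
$w\ge w(0)=u(0)v'(0)>0$. Thus $g$ has no real zero.

All our differential operators have rational coefficients. They obey two
elementary rules.
\begin{itemize}
\item[(R1)] An operator of order at most one that annihilates two linearly
independent meromorphic functions is zero, because their Wronskian does not
vanish identically.
\item[(R2)] A nonzero left or right factor can be cancelled from an identity,
because leading coefficients multiply.
\end{itemize}
We write $\cD$ for the space of functions $re^{-x^2/2}$ with $r$ rational and
free of real poles. An operator without real poles preserves $\cD$, and
integration by parts in $\cD$ leaves no boundary terms. All functions may be
taken real.

\section{Exceptional polynomials from one second-order transformation}

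With $\rho=w'/w=2x+g'/g$, the rationally extended oscillator is
\[
 H^{(2)}=H^{(1)}-2\rho'=-D^2+x^2-2(g'/g)'+m_1+m_2-3.
\]
Let $\nu$ run over $-m_2-1,-m_1-1,0,1,2,\ldots$ and let $n=\nu+\mu+2$. The
polynomials of \cite{mq} are $y_{m_1}=\cH_{m_1}$, $y_{m_2}=\cH_{m_2}$ and,
for $\nu\ge0$,
\begin{equation}\label{y}
\begin{split}
 y_n={}&\ell\,\cH_{m_1}\cH_{m_2}H_{\nu+1}
  +2\bigl[m_1(\nu+m_2+1)\cH_{m_1-1}\cH_{m_2}\\
  &\qquad-m_2(\nu+m_1+1)\cH_{m_1}\cH_{m_2-1}\bigr]H_\nu.
\end{split}
\end{equation}
By inspection $\deg y_n=n$, so exactly $\mu$ degrees are missing. We set
$\psi_\nu=\cN_\nu\,y_ne^{-x^2/2}/g\in\cD$, where\footnote{In the December
2012 preprint of \cite{mq}, the printed values of $\cN_{-m_1-1}$ and of
$\cN_\nu$, $\nu\ge0$, are those that normalize $-2\ell y_{m_2}$ and $2y_n$.
Equation (\ref{N}) restores these factors. The minus sign is the phase for
which (\ref{action}) holds as stated there.}
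\begin{equation}\label{N}
\begin{gathered}
 \cN_{-m_2-1}=\Bigl(\frac{2^{m_2+1}m_2!\,\ell}{\sqrt\pi}\Bigr)^{1/2},\qquad
 \cN_{-m_1-1}=-\Bigl(\frac{2^{m_1+1}m_1!\,\ell}{\sqrt\pi}\Bigr)^{1/2},\\
 \cN_\nu=\bigl[\sqrt\pi\,2^\nu\nu!\,(\nu+m_1+1)(\nu+m_2+1)\bigr]^{-1/2},
 \qquad\nu\ge0.
\end{gathered}
\end{equation}
The first half of the result consists of two statements.
\begin{itemize}
\item[(a)] {\em The $\psi_\nu$ are an orthonormal basis of $L^2(\R)$, and
$H^{(2)}\psi_\nu=E_\nu\psi_\nu$. In particular, the $y_n$ are a complete
orthogonal system for the measure $e^{-x^2}g^{-2}dx$, of codimension $\mu$,
and the spectrum of $H^{(2)}$ consists of the simple eigenvalues
$-\ell,\ell,E_0,E_1,\ldots$.}
\item[(b)] {\em With $\bar g=\cW(\cH_{m_1}',\cH_{m_2}')$,}
\begin{equation}\label{ode}
 y_n''-2\Bigl(x+\frac{g'}{g}\Bigr)y_n'+2\Bigl(n+\frac{\bar g}{g}\Bigr)y_n=0.
\end{equation}
\end{itemize}

\subsection{The supercharge and the wavefunctions}

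Define $\cA f=\cW(u,v,f)/w$, so that $\cA u=\cA v=0$. In the determinant,
subtract $V$ times the first row from the third, which becomes
$(-\ell u,\ \ell v,\ -H^{(1)}f)$. Expanding along this row and using
(\ref{wprime}), we get
\begin{equation}\label{A}
 \cA=-H^{(1)}-\frac{w'}{w}D+\frac{w''}{2w}=D^2-\rho D+q,\qquad
 q=\tfrac12(\rho'+\rho^2)-V.
\end{equation}
On the other hand $wDw^{-1}=D-\rho$, so that
\[
 wH^{(2)}w^{-1}=-(D-\rho)^2+V-2\rho'=H^{(1)}+2\rho D-(\rho'+\rho^2).
\]
Comparison with (\ref{A}) gives the first identity,
\begin{equation}\label{key1}
 wH^{(2)}w^{-1}=-H^{(1)}-2\cA.
\end{equation}
Applied to $u$ and $v$, it shows that
$\psi_{-m_2-1}=\cN_{-m_2-1}\,u/w$ and $\psi_{-m_1-1}=\cN_{-m_1-1}\,v/w$ are
eigenfunctions of $H^{(2)}$, with eigenvalues $E_{-m_2-1}=-\ell$ and
$E_{-m_1-1}=\ell$. Their norms are computed in appendix B and equal one.

Next,
\begin{equation}\label{susy}
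 H^{(2)}\cA=\cA H^{(1)},\qquad \cA^\dagger\cA=(H^{(1)})^2-\ell^2.
\end{equation}
Indeed, by (\ref{A}), both sides of the first relation begin with
$-D^4+\rho D^3+(V-q)D^2$, and both sides of the second begin with
$D^4-2VD^2$. All four operators annihilate $u$ and $v$, so (R1) applies to
the two differences.

For $\nu\ge0$, put $P_\nu=E_\nu^2-\ell^2=4(\nu+m_1+1)(\nu+m_2+1)$. Applying
(\ref{A}) to $h_\nu$ gives $\cA h_\nu=2y_ne^{-x^2/2}/g$ (see appendix A),
that is,
\begin{equation}\label{psi}
 \psi_\nu=P_\nu^{-1/2}\cA e_\nu,\qquad\nu\ge0.
\end{equation}
By (\ref{susy}), this is an eigenfunction of $H^{(2)}$ with eigenvalue
$E_\nu$ and norm one. The eigenvalues are distinct and $H^{(2)}$ is symmetric
on $\cD$, so the whole family is orthonormal. Statement (b) is identity
(\ref{key1}) applied to $w\psi_\nu$, as written out in appendix A.

\subsection{Completeness}

Let $\varphi\in C_c^\infty(\R)$ be orthogonal to $u/w$ and $v/w$, and put
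\[
 \chi(x)=v(x)\int_{-\infty}^x\frac{u\varphi}{w}\,dt
        -u(x)\int_{-\infty}^x\frac{v\varphi}{w}\,dt.
\]
This is the variation of parameters formula, so $\cA\chi=\varphi$. Both
integrals vanish for large $|x|$, so $\chi\in C_c^\infty(\R)$. By
(\ref{susy}) and (\ref{psi}),
$\langle\psi_\nu,\varphi\rangle=P_\nu^{1/2}\langle e_\nu,\chi\rangle$ for
$\nu\ge0$. Parseval's formula for the Hermite basis now gives
\begin{equation}\label{parseval}
 \sum_{\nu\ge0}\langle\psi_\nu,\varphi\rangle^2
 =\sum_{\nu\ge0}\langle\chi,e_\nu\rangle
   \langle e_\nu,\cA^\dagger\cA\chi\rangle
 =\langle\chi,\cA^\dagger\cA\chi\rangle=\|\varphi\|^2.
\end{equation}
Hence $\varphi$ lies in the closed span of $\psi_0,\psi_1,\ldots$.

Suppose that $f\in L^2(\R)$ is orthogonal to $\psi_0,\psi_1,\ldots$. Then the
linear form $\langle f,\cdot\rangle$ on $C_c^\infty(\R)$ vanishes wherever
$\langle u/w,\cdot\rangle$ and $\langle v/w,\cdot\rangle$ both do, so it is a
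linear combination of them. As $C_c^\infty(\R)$ is dense, $f$ is a linear
combination of $u/w$ and $v/w$. The family $\{\psi_\nu\}$ is therefore
complete.

A symmetric operator with an orthonormal basis of eigenvectors is essentially
self-adjoint, and its spectrum is the closure of the set of their
eigenvalues. This finishes the proof of (a).

\section{Ladder operators for the extended oscillator}

For a function $f$, write $A_f=fDf^{-1}=D-f'/f$, so that
$A_f^\dagger=-f^{-1}Df$ and $A_f^\dagger A_f=-D^2+f''/f$. With
$\theta_m=h_0\phi_{m+1}/\phi_m$, the lowering operator of \cite{mq} is
\begin{equation}\label{c}
 c=A_{w/v}\,A_{\theta_{m_2-1}}\cdots A_{\theta_{m_1+1}}A_{\theta_{m_1}}\,
   A_{w/u}^\dagger.
\end{equation}
It has order $\ell+2$. Its factors are denoted there by
$\bar A^{(2)},\hat A_\ell,\ldots,\hat A_1,A^{(2)\dagger}$. Let
\[
 Q(E)=(E+\ell)(E-3\ell)\prod_{j=0}^{\ell-1}(E-E_j).
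\]
The second half of the result is as follows.
\begin{itemize}
\item[(c)] {\em The operators $c$ and $c^\dagger$ have no real poles, and
\begin{equation}\label{pha}
 cH^{(2)}=(H^{(2)}+2\ell)c,\qquad c^\dagger c=Q(H^{(2)}),\qquad
 cc^\dagger=Q(H^{(2)}+2\ell).
\end{equation}
The first relation is a shape invariance of order $\ell+2$. It follows that
$[H^{(2)},c]=-2\ell c$, $[H^{(2)},c^\dagger]=2\ell c^\dagger$ and
$[c,c^\dagger]=Q(H^{(2)}+2\ell)-Q(H^{(2)})$, which is a polynomial Heisenberg
algebra of order $\ell+1$.}
\item[(d)] {\em The operator $c$ annihilates $\psi_{-m_2-1}$ and
$\psi_0,\ldots,\psi_{\ell-1}$, while
\begin{equation}\label{action}
\begin{split}
 c\psi_{-m_1-1}&=\ell\Bigl(\frac{2^{\ell+2}m_2!}{m_1!}\Bigr)^{1/2}
   \psi_{-m_2-1},\\
 c\psi_\nu&=\Bigl(\frac{2^{\ell+2}\,\nu!\,(\nu+2m_1-m_2+1)(\nu+m_2+1)}
   {(\nu-\ell)!}\Bigr)^{1/2}\psi_{\nu-\ell},\quad\nu\ge\ell.
\end{split}
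\end{equation}
The states split into $\ell+1$ unitary irreducible representations: the
doublet $\{\psi_{-m_2-1},\psi_{-m_1-1}\}$ and the chains
$\{\psi_{i+\ell j}\mid j\ge0\}$, $0\le i<\ell$.}
\end{itemize}

\subsection{Reduction to the ordinary oscillator}

We first note that
\begin{equation}\label{factor}
 \cA=A_{w/u}A_u=A_{w/v}A_v,\qquad
 A_{\theta_m}A_{\phi_m}=A_{\phi_{m+1}}a.
\end{equation}
All these operators are monic of order two. The first three annihilate $u$
and $v$, because $A_uv=w/u$ and $A_vu=-w/v$. The last two annihilate $\phi_m$
and $h_0$, because $A_{\phi_m}h_0=-\theta_m$, $a\phi_m=\phi_{m+1}$ and
$ah_0=0$. So (\ref{factor}) follows from (R1).

Since $A_u^\dagger A_u=H^{(1)}-\ell$, the second relation in (\ref{susy})
reads $A_u^\dagger A_{w/u}^\dagger\cA=A_u^\dagger A_u(H^{(1)}+\ell)$. By
(R2), $A_{w/u}^\dagger\cA=A_u(H^{(1)}+\ell)$. We insert this in $c\cA$ and
use the last relation in (\ref{factor}) $\ell$ times, which turns
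$A_{\theta_{m_2-1}}\cdots A_{\theta_{m_1}}A_u$ into $A_va^\ell$. The outcome
is the second identity,
\begin{equation}\label{key2}
 c\,\cA=\cA B,\qquad B=a^\ell(H^{(1)}+\ell).
\end{equation}

It shows at once that $c$, and hence $c^\dagger$, has no real poles.
Otherwise, let $k$ be the largest index for which the coefficient of $D^k$ in
$c$ has one. As $\cA$ is monic and has no real poles, the coefficient of
$D^{k+2}$ in $c\cA$ would have the same pole, whereas $\cA B$ has none.

\subsection{The algebra and its representations}

For the ordinary oscillator, $[a,a^\dagger]=2$ gives
\[
 H^{(1)}a^\ell=a^\ell(H^{(1)}-2\ell),\qquad
 (a^\dagger)^\ell a^\ell=\prod_{j=0}^{\ell-1}(H^{(1)}-E_j).
\]
Together with (\ref{susy}) and (\ref{key2}), these formulas yield
\begin{align*}
 cH^{(2)}\cA&=\cA BH^{(1)}=\cA(H^{(1)}+2\ell)B=(H^{(2)}+2\ell)c\,\cA,\\
 \cA^\dagger c^\dagger c\,\cA&=B^\dagger\bigl[(H^{(1)})^2-\ell^2\bigr]B
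  =\bigl[(H^{(1)})^2-\ell^2\bigr]Q(H^{(1)})=\cA^\dagger Q(H^{(2)})\cA.
\end{align*}
Cancelling $\cA$ and $\cA^\dagger$ gives the first two relations in
(\ref{pha}). The third follows by cancelling $c$ in
$cc^\dagger c=cQ(H^{(2)})=Q(H^{(2)}+2\ell)c$. This proves (c).

For $\nu\ge0$, equations (\ref{psi}) and (\ref{key2}) give
$c\psi_\nu=P_\nu^{-1/2}(E_\nu+\ell)\,\cA a^\ell e_\nu$. This is zero if
$\nu<\ell$, and a positive multiple of $\psi_{\nu-\ell}$ otherwise. By
(\ref{pha}) the multiple is $Q(E_\nu)^{1/2}$, which is the coefficient in
(\ref{action}). The action on the two added states is read off from
(\ref{c}) in appendix B.

The matrix of $c^\dagger$ in the basis $\{\psi_\nu\}$ is the transpose of
that of $c$, so each set listed in (d) spans an invariant subspace. Since the
energies are distinct, a nonzero invariant subspace of such a span contains
some $\psi_\nu$. It then contains the whole set, because neighbouring states
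are linked by nonzero coefficients. This proves (d).

\section{Conclusion}

The polynomials and the ladder operators of \cite{mq} have both been obtained
directly from the ordinary oscillator, through the single operator $\cA$.

Identity (\ref{key2}) also explains the doublet. The operator $B$ preserves
the kernel of $\cA$ and links the two seeds, since $Bu=2\ell v$ and $Bv=0$.
The standard dressing of $a^\ell$ by the supercharges \cite{fh} is, by
(\ref{susy}) and (R2),
\[
 \cA a^\ell\cA^\dagger=c\,(H^{(2)}-\ell),
\]
and the extra factor destroys the link between the two added states. Other
relations of this kind appear in \cite{cp,ggmm}.

The general theories quoted in the introduction cover all exceptional Hermite
families, whereas (\ref{key1}) is particular to two steps. The computation
(\ref{parseval}) does not depend on the order of $\cA$, and it may shorten
the completeness proofs for other multi-indexed families.

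\section*{Appendix A. The polynomials and their differential equation}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Put $K=\cH_{m_1}\cH_{m_2}$. By (\ref{wprime}), $w'=2\ell Ke^{x^2}$ and
$w''=2\ell(K'+2xK)e^{x^2}$. Hence (\ref{A}) gives
\begin{align*}
 g\,\cA h_\nu&=2\ell K\,a^\dagger h_\nu+(\ell K'-E_\nu g)h_\nu\\
 &=2\ell Kh_{\nu+1}+\bigl[(E_\nu+\ell)\cH_{m_1}'\cH_{m_2}
   -(E_\nu-\ell)\cH_{m_1}\cH_{m_2}'\bigr]h_\nu.
\end{align*}
Since $E_\nu+\ell=2(\nu+m_2+1)$, $E_\nu-\ell=2(\nu+m_1+1)$ and
$\cH_m'=2m\cH_{m-1}$, this is $2y_ne^{-x^2/2}$, with $y_n$ as in (\ref{y}).

For every allowed $\nu$, the function $w\psi_\nu$ is a multiple of
$e^{x^2/2}y_n$. By (\ref{key1}) it is annihilated by $H^{(1)}+2\cA+E_\nu$.
From the definitions of $H^{(1)}$ and $\cA$,
\begin{align*}
 e^{-x^2/2}H^{(1)}(e^{x^2/2}y)&=-y''-2xy'+(m_1+m_2)y,\\
 e^{-x^2/2}\cA(e^{x^2/2}y)&=\frac{\cW(\cH_{m_1},\cH_{m_2},y)}{g}
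   =y''-\frac{g'}{g}y'+\frac{\bar g}{g}y.
\end{align*}
As $m_1+m_2+E_\nu=2n$, we obtain (\ref{ode}).

\section*{Appendix B. The two added states}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Write $F\simeq G$ if $F-G=(re^{-x^2})'$ with $r$ rational. If $F$ and $G$
have no real poles, then neither has $r$, since differentiation raises the
order of a pole. In that case $\int_\R(F-G)\,dx=0$.

From (\ref{osc}),
$(\phi_m\phi_{m+1})'=\phi_{m+1}^2+2(m+1)\phi_m^2$. Together with
$(v/u)'=w/u^2$ and (\ref{wprime}), this gives
\begin{gather*}
 \Bigl(\frac1{\phi_m\phi_{m+1}}\Bigr)'
   =-\frac1{\phi_m^2}-\frac{2(m+1)}{\phi_{m+1}^2},\\
 \Bigl(\frac v{uw}\Bigr)'=\frac1{u^2}-2\ell\frac{v^2}{w^2},\qquad
 \Bigl(\frac u{vw}\Bigr)'=-\frac1{v^2}-2\ell\frac{u^2}{w^2}.
\end{gather*}
By induction, the first line shows that
$\phi_m^{-2}\simeq(-1)^me^{-x^2}/(2^mm!)$. Since $m_1$ is even and $m_2$ is
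odd, the second line then becomes
\[
 2\ell\frac{v^2}{w^2}\simeq\frac{e^{-x^2}}{2^{m_1}m_1!},\qquad
 2\ell\frac{u^2}{w^2}\simeq\frac{e^{-x^2}}{2^{m_2}m_2!}.
\]
None of these four functions has a real pole. Integrating over $\R$ shows
that $\psi_{-m_1-1}$ and $\psi_{-m_2-1}$ have norm one.

Finally, $A_{w/u}^\dagger(u/w)=0$, so $c\psi_{-m_2-1}=0$. From
$A_f=fDf^{-1}$ and $\theta_m\phi_m=\cH_{m+1}$ we also get
\[
 A_{w/u}^\dagger\frac vw=-\frac1u,\qquad
 A_{\theta_m}\frac1{\phi_m}=-\frac{2(m+1)}{\phi_{m+1}},\qquad
 A_{w/v}\frac1v=-2\ell\,\frac uw.
\]
As $\ell$ is odd, $c(v/w)=-2^{\ell+1}\ell\,(m_2!/m_1!)\,u/w$. With (\ref{N}),
this is the first line of (\ref{action}).

\end{document}
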